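# The Minimax Rate of Canonical Subspace Estimation for Arbitrary Correlations and Unbalanced Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonical correlation analysis (CCA) reduces two random vectors to their $k$ most correlated linear combinations. For Gaussian data we determine, up to constants, the minimax risk of estimating the span of these combinations under the two principal-angle losses of Ma and Li, and we show that sample CCA attains it. For dimensions $p\le q$ and canonical correlations $\lambda_k>\lambda_{k+1}$, the rate for the largest angle in the $p$-dimensional view is
$$1\wedge\frac{(1-\lambda_k^2)(1-\lambda_{k+1}^2)}{(\lambda_k^2-\lambda_{k+1}^2)^2}\Big(\lambda_k^2+\frac qn\Big)\frac{p}{n-q}.$$
For $p>q$ the rate is different, and we determine it too. The only size condition is $n\ge q+(1+\varepsilon)p$. The upper bound has no remainder term and vanishes at $\lambda_k=1$, which answers a question of Ma and Li. The lower bound contains the term of order $pq/n^2$ whose necessity was left open by Cai and Zhang.

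## 1 Introduction

Canonical correlation analysis (Hotelling, 1936) is widely used to build low-dimensional representations from paired data. When the representation feeds a linear predictor, only the span of the leading canonical variables matters. Ma and Li (2020) therefore measured the error by principal angles, and proved upper and lower bounds on the risk. Their bounds match once the sample size exceeds a threshold, and this threshold diverges as the gap closes, as the correlations approach one, or as $q/p$ grows. This paper gives bounds that match without that threshold.

### 1.1 Population and sample CCA

Let $(x,y)\in\mathbb R^p\times\mathbb R^q$ be centered Gaussian with covariance $\Sigma$. Its marginal covariances $\Sigma_x,\Sigma_y$ are invertible, and its cross-covariance is $\Sigma_{xy}$. Put $r=p\wedge q$.

The **canonical correlations** $\lambda_1\ge\dots\ge\lambda_r$ are the singular values of $\Sigma_x^{-1/2}\Sigma_{xy}\Sigma_y^{-1/2}$, and we set $\lambda_i=0$ for $i>r$. Writing the singular vectors as $\Sigma_x^{1/2}\phi_i$ and $\Sigma_y^{1/2}\psi_i$ defines the **canonical loadings** $\phi_i,\psi_i$.

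We observe $n$ independent copies of $(x,y)$, stored as the rows of $X\in\mathbb R^{n\times p}$ and $Y\in\mathbb R^{n\times q}$. Sample CCA applies the same definitions to $X^\top X/n$, $Y^\top Y/n$ and $X^\top Y/n$, and returns $\hat\lambda_i,\hat\phi_i,\hat\psi_i$.

### 1.2 Principal angles and losses

Throughout, $1\le k\le q$, $k<p$ and $\lambda_k>\lambda_{k+1}$. The target is $\mathcal U=\operatorname{span}(\phi_1,\dots,\phi_k)$. An estimator is a data-dependent $k$-dimensional subspace $\hat{\mathcal U}\subset\mathbb R^p$. For sample CCA it is $\operatorname{span}(\hat\phi_1,\dots,\hat\phi_k)$.

Let $\theta_1\ge\dots\ge\theta_k$ be the principal angles between $\mathcal U$ and $\hat{\mathcal U}$ in the inner product $\phi^\top\Sigma_x\phi'$. The losses of Ma and Li are
$$\mathcal L_{\max}=\sin^2\theta_1,\qquad \mathcal L_{\rm ave}=\frac1k\sum_{i=1}^k\sin^2\theta_i .$$
At most $k\wedge(p-k)$ angles are nonzero, so
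$$\mathcal L_{\rm ave}\le \frac{k\wedge(p-k)}{k}\,\mathcal L_{\max}\le 2\Big(1-\frac kp\Big)\mathcal L_{\max}.\tag{1.1}$$

### 1.3 Notation and organization

We abbreviate
$$a=\lambda_k,\quad b=\lambda_{k+1},\quad \alpha=1-a^2,\quad\beta=1-b^2,\quad \delta=a^2-b^2,\quad\Delta=a-b,\quad m=n-q .$$
The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. The projector onto the column space of $M$ is $P_M$. A standard Gaussian matrix has independent $N(0,1)$ entries. Positive constants $c,C$ may change from line to line. They depend at most on $\varepsilon$ in Section 4 and are universal in Section 5.

Section 2 states the results and Section 3 compares them with earlier work. Sections 4 and 5 contain the proofs.

## 2 Theory

Define
$$v(a,b)=\frac{(1-a^2)(1-b^2)\,(a^2+q/n)}{(n-q)\,(a^2-b^2)^2},\qquad \rho_1=1\wedge r\,v(a,b),\qquad\rho_0=1\wedge p\,v(a,0),$$
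and
$$R_{\max}=\rho_1+\rho_0,\qquad R_{\rm ave}=\Big(1-\frac kr\Big)\rho_1+\Big(1-\frac kp\Big)\rho_0 .$$
The term $\rho_1$ is the cost of separating $\mathcal U$ from the remaining correlated directions. The term $\rho_0$ is the cost of separating it from uncorrelated directions.

Since $\delta\le a^2\beta$, we have
$$v(a,0)\le v(a,b),\qquad \alpha/\beta\le 1\wedge m\,v(a,b).\tag{2.1}$$
In particular, for $p\le q$ we get $R_{\max}\asymp 1\wedge p\,v(a,b)$ and $R_{\rm ave}=(1-k/p)R_{\max}$.

**Theorem 2.1 (Upper bound).** *Let $0<\varepsilon\le1$ and $n\ge q+(1+\varepsilon)p$. There is a constant $C$, depending only on $\varepsilon$, such that sample CCA satisfies*
$$\mathbb E\,\mathcal L_{\max}\le CR_{\max},\qquad \mathbb E\,\mathcal L_{\rm ave}\le CR_{\rm ave}.$$

Fix $0\le b<a\le1$, with $b=0$ if $k=q$. Let $\mathcal F$ be the set of joint covariances with invertible marginals, $\lambda_k=a$ and $\lambda_{k+1}=b$. Let $\mathcal F(\Sigma_x,\Sigma_y)$ be the subset with prescribed marginals.

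**Theorem 2.2 (Lower bound).** *There is a universal $c>0$ such that, for $n\ge p+q$,*
$$\inf_{\hat{\mathcal U}}\sup_{\Sigma\in\mathcal F}\mathbb E\,\mathcal L_{\max}\ge cR_{\max},\qquad \inf_{\hat{\mathcal U}}\sup_{\Sigma\in\mathcal F}\mathbb E\,\mathcal L_{\rm ave}\ge cR_{\rm ave}.$$
*If also $n\ge2q$, both bounds hold over $\mathcal F(\Sigma_x,\Sigma_y)$ for every pair of invertible marginals.*

**Corollary 2.3.** *For $n\ge q+(1+\varepsilon)p$, the minimax risks over $\mathcal F$ are of order $R_{\max}$ and $R_{\rm ave}$, and sample CCA attains both. If also $n\geq 2q$, the rates are the same when the marginal covariances, or their condition numbers, are known.*

The results for the $y$-view follow by exchanging $p$ and $q$.

Some condition on $n$ is needed in Theorem 2.1. If $p\vee q\le n<p+q-k$, the column spaces of $X$ and $Y$ share more than $k$ dimensions, so the leading sample subspace is not uniquely defined. We do not determine the rate in the window $p+q-k\le n<q+(1+\varepsilon)p$, nor the sharp dependence on $\varepsilon$.

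## 3 Related Work and Our Contributions

The closest results are those of Ma and Li (2020) and Cai and Zhang (2018). Gao et al. (2015, 2017) established minimax rates for sparse CCA.

### 3.1 Sharper upper bounds

For $n\ge C(p+q)$, Ma and Li proved
$$\mathbb E\,\mathcal L_{\max}\lesssim \frac{\alpha\beta}{\Delta^2}\frac pn+\frac{(p+q)^2}{n^2\Delta^4}+e^{-c(p\wedge q)}.\tag{3.1}$$
For $n\ge2(p+q)$, Theorem 2.1 and (2.1) give
$$\mathbb E\,\mathcal L_{\max}\lesssim \frac{\alpha\beta}{\Delta^2}\frac pn+\frac{\alpha\beta\,pq}{n^2(a+b)^2\Delta^2}.\tag{3.2}$$
The same bound holds for $\mathcal L_{\rm ave}$ with $p-k$ in place of $p$. Compared with (3.1), the exponential term is gone. In the second term, $(p+q)^2$ becomes $pq$, one factor $\Delta^2$ becomes $(a+b)^2$, and the factor $\alpha\beta$ appears.

The table summarizes the comparison for $p\le q\le n/2$.

| | Cai and Zhang | Ma and Li | This paper |
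|---|---|---|---|
| Allows $\lambda_{k+1}>0$ | No | Yes | Yes |
| First-order term | $\frac{p}{na^2}$ | $\frac{\alpha\beta p}{n\Delta^2}$ | $\frac{\alpha\beta p}{n\Delta^2}$ |
| Second-order term | $\frac{pq}{n^2a^4}$ | $\frac{(p+q)^2}{n^2\Delta^4}$ | $\frac{\alpha\beta pq}{n^2\delta^2}$ |
| Second-order term shown necessary | No | No | Yes |

**Example 1: perfect correlation.** At $\lambda_k=1$ our bound is zero. Ma and Li observed exact recovery in this case and asked for a general risk bound that implies it. Theorem 2.1 is such a bound.

**Example 2: two correlations near one.** Let $p=q$, $n\geq 4p$, $a=1-t$ and $b=1-2t$, where $0<t\le1/4$. The rate is $p/n$ for every $t$. Bound (3.1) gives this rate only for $t\gtrsim(p/n)^{1/4}$, and is trivial for $t\lesssim(p/n)^{1/2}$.

### 3.2 Sharper lower bounds

The lower bound of Ma and Li has leading term $\alpha\beta(p-k)/(n\Delta^2)$. They showed that it matches (3.1) when $p,q\ge 2k\vee C\log n$ and $n\gtrsim(p+q)(1+q/p)/(\alpha\beta\Delta^2)$. Corollary 2.3 needs neither condition.

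Cai and Zhang left open a one-sided lower bound matching their CCA upper bound. Their losses align loadings by orthogonal matrices and, up to normalization, dominate the losses used here. Theorem 2.2 with $b=0$ therefore supplies that lower bound when $a$ is bounded away from one (and $k\le p/2$ for the Frobenius loss).

**Example 3: weak correlations.** Let $p\ll q\le n/2$, $b=a/2$ and $\sqrt{pq}/n\ll a^2\ll q/n$. The minimax rate is $pq/(n^2a^4)$, which tends to zero. Bound (3.1) is trivial here, and the earlier lower bound $p/(na^2)$ is too small by an unbounded factor.

**Example 4: the larger view.** Let $q=2$, $k=1$, $a=1/2$ and $\Delta=\sqrt{p/n}$, with $1\ll p\ll n$. The minimax rate is $1/p+p/n$, although $\alpha\beta(p-k)/(n\Delta^2)\asymp1$. The lower bound in the arXiv version of Ma and Li is stated for all dimensions, but its construction assumes $p\le q$. This example shows that it does not extend to all $p>q$.

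### 3.3 Proof techniques and connection to asymptotic theory

Anderson (1999) derived the limit theory in fixed dimension. For dimensions proportional to $n$ and finitely many nonzero correlations, Bao et al. (2019) found the limits of the sample correlations. In the same regime, Bykhovskaya and Gorin (2023) and Pu, Zhang and Hu (2026) found the limiting angles.

For a simple supercritical correlation $a$, with $p/n\to c_1$ and $q/n\to c_2$, the limit of Pu, Zhang and Hu is
$$\tan^2\theta\to\frac{c_1(1-a^2)\{(1-c_2)a^2+c_2\}}{(1-c_1)(1-c_2)a^4-c_1c_2}.$$
Away from the transition and from $c_1=1$, this has the order of $p\,v(a,0)$. Tran and Li (2026) study coordinatewise inference under a fixed gap. These results are asymptotic and do not give minimax bounds.

Our upper bound starts, like those of Anderson and of Ma and Li, from the estimating equations in canonical coordinates. We write them using the classical split of $X^\top X$ into regression and residual sums of squares. A Schur complement step then turns the equation for the error into a contraction. Related block eliminations appear in Cai and Zhang and in Pu, Zhang and Hu.

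Our lower bound uses the van Trees method on the orthogonal group due to Wahl (2021). One of our three families is that of Ma and Li. Another averages over the nuisance directions, an idea Cai and Zhang used for matrix denoising. The new ingredients are an information bound for that mixture and a reduction that produces the factor $1/(n-q)$.

## 4 Proof of Upper Bound

Write $v=v(a,b)$. The hypothesis on $n$ gives $m\ge p+1$, $m-p\ge\varepsilon m/2$ and $n-p\ge\varepsilon n/2$.

### 4.1 Linear invariance

The losses of sample CCA are unchanged by invertible linear maps of $x$ and of $y$. We may therefore assume $\Sigma_x=I_p$, $\Sigma_y=I_q$ and $\Sigma_{xy}=\Lambda$, the $p\times q$ matrix with diagonal $\lambda_1,\dots,\lambda_r$. Then $\mathcal U$ is spanned by the first $k$ coordinate vectors, and
$$X=Y\Lambda^\top+ZD,\qquad D=\operatorname{diag}\big(\sqrt{1-\lambda_i^2}\big)_{i\le p},$$
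where $Z$ is standard Gaussian and independent of $Y$. Put
$$F=P_YX,\qquad W=(I-P_Y)X,\qquad H=F^\top F,\qquad E=W^\top W .$$
Then $H+E=X^\top X$, and the sample loadings solve $H\hat\phi_j=\hat\lambda_j^2(H+E)\hat\phi_j$. In an orthonormal basis of the range of $I-P_Y$, the matrix $W$ equals $GD$, where $G$ is $m\times p$ standard Gaussian and independent of $Y$.

Subscripts 1 and 2 denote the first $k$ and the last $p-k$ columns, and the corresponding blocks of $D,H,E$. Thus $\|D_1\|^2=\alpha$ and $\sigma_{\min}(D_2)^2=\beta>0$. Superscripts $u$ and $l$ denote the first $k$ rows and the remaining rows. Finally, $Y_2$ consists of columns $k+1,\dots,r$ of $Y$, and $\Pi=P_{F_1}$.

### 4.2 Basic bounds

Define $\bar H(\phi)=n|\Lambda^\top\phi|^2+q|D\phi|^2=\sum_i(q+m\lambda_i^2)\phi_{(i)}^2$, where $\phi_{(i)}$ is the $i$th coordinate of $\phi$.

**Lemma 4.1.** *Let $p\le s\le cm$. With probability at least $1-Ce^{-s}$, we have $\frac n2I\preceq X^\top X\preceq2nI$ and, for all $\phi\in\mathbb R^p$,*
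$$\big|\phi^\top E\phi-m|D\phi|^2\big|\le C\sqrt{ms}\,|D\phi|^2,\tag{4.1}$$
$$\big|\phi^\top H\phi-\bar H(\phi)\big|\le C\Big(\sqrt{s/n}\,\bar H(\phi)+\sqrt{s\bar H(\phi)}\,|D\phi|+s|D\phi|^2\Big),\tag{4.2}$$
$$\|E_{22}^{-1/2}E_{21}\|\le C\sqrt{s\alpha},\qquad\|Y_2^\top X_1\|\le C\sqrt{ns},\qquad\|Z_2^\top\Pi\|\le C\sqrt s .\tag{4.3}$$

The next lemma controls the loss on exceptional events. It is the reason no additive remainder appears in Theorem 2.1.

**Lemma 4.2.** *For every event $A$, $\ \mathbb E[\mathcal L_{\max}1_A]\le C(\alpha/\beta)\,\mathbb P(A)^{1/9}$.*

Both lemmas are proved in Section 4.7.

### 4.3 Estimating equations and a deviation bound

**Lemma 4.3.** *For $p\le s\le cm$, $\ \mathbb P(\mathcal L_{\max}>Csv)\le Ce^{-s}$.*

*Proof.* If $\alpha=0$, Lemma 4.2 gives $\mathcal L_{\max}=0$ almost surely, so assume $\alpha>0$. Since $\mathcal L_{\max}\le1$, we may also assume $sv\le c$. We work on the event of Lemma 4.1.

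**Step 1. Scales.** Set
$$h=q+ma^2,\qquad g=\frac{n\delta}{\beta h},\qquad \eta^2=\frac{sn}{mh}=\frac sm+\frac{s\alpha}h .$$
The last equality uses $h+m\alpha=n$. Direct calculation gives
$$na^2\le h\le n,\qquad \frac{\alpha\beta h}{mn\delta^2}\le v,\qquad 1-g=\frac{\alpha(q+mb^2)}{\beta h}\in(0,1).\tag{4.4}$$
Since $\beta^2=(\alpha+\delta)^2\le2\alpha\beta+\delta^2$,
$$\frac{\eta^2}{g^2}=\frac{s\beta^2h}{mn\delta^2}\le2sv+\frac sm\le3c .$$
By the choice of $c$, we may take $\eta/g$ smaller than any prescribed constant.

**Step 2. Separation of the two blocks.** For $\phi\in\mathcal U$ we have $\bar H(\phi)\ge h|\phi|^2$ and $|D\phi|^2\le\alpha|\phi|^2\le(\alpha/h)\bar H(\phi)$. Hence (4.1) and (4.2) give
$$H_{11}\succeq(1-C\eta)hI,\qquad E_{11}\preceq(1+C\eta)m\alpha I .$$
By the Courant–Fischer theorem, $\hat\lambda_k^2$ is at least the minimum of $\phi^\top H\phi/\phi^\top(H+E)\phi$ over $\mathcal U$. So $N=\operatorname{diag}(\hat\lambda_j^{-2}-1)_{j\le k}$ is well defined, and
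$$\|N\|\le(1+C\eta)\,m\alpha/h .\tag{4.5}$$

For $\phi\in\mathcal U^\perp$, (4.4) gives
$$\bar H(\phi)\le\frac{q+mb^2}{\beta}|D\phi|^2=(1-g)\frac h\alpha|D\phi|^2 .$$
Using $s\le\eta^2h/\alpha$ and $s/n\le s/m\le\eta^2$ in (4.1) and (4.2), we obtain
$$\phi^\top H\phi\le(1-g+C\eta)\frac h\alpha|D\phi|^2,\qquad\phi^\top E\phi\ge(1-C\eta)m|D\phi|^2 .$$
Together with (4.5), this yields
$$E_{22}\succeq\frac{m\beta}2I,\qquad\|E_{22}^{-1/2}H_{22}E_{22}^{-1/2}\|\,\|N\|\le1-g+C\eta\le1-\frac g2 .\tag{4.6}$$

**Step 3. Contraction.** Let $\hat\Phi=[\hat\phi_1,\dots,\hat\phi_k]$. Then $\hat\Phi^\top X^\top X\hat\Phi=nI_k$, so the singular values of $\hat\Phi$ lie in $[2^{-1/2},2^{1/2}]$. The estimating equations read $E\hat\Phi=H\hat\Phi N$. Their last $p-k$ rows are
$$E_{21}\hat\Phi^u+E_{22}\hat\Phi^l=F_2^\top F\hat\Phi N .$$
Now $(I-\Pi)F\hat\Phi=(I-\Pi)F_2\hat\Phi^l$ and $F_2^\top\Pi=X_2^\top\Pi$. Therefore
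$$E_{22}\hat\Phi^l-F_2^\top(I-\Pi)F_2\,\hat\Phi^lN=X_2^\top\Pi F\hat\Phi N-E_{21}\hat\Phi^u .$$
Multiply on the left by $E_{22}^{-1/2}$. Since $0\preceq F_2^\top(I-\Pi)F_2\preceq H_{22}$, (4.6) gives
$$\frac g2\,\|E_{22}^{1/2}\hat\Phi^l\|\le\sqrt{\frac2{m\beta}}\;\|X_2^\top\Pi\|\,\|F\hat\Phi N\|+\sqrt2\,\|E_{22}^{-1/2}E_{21}\| .\tag{4.7}$$

**Step 4. The right-hand side.** Because $P_YY_2=Y_2$, we have $\|Y_2^\top\Pi\|=\|Y_2^\top X_1H_{11}^{-1/2}\|\le C\sqrt{ns/h}$. As $nb^2\le h$,
$$\|X_2^\top\Pi\|\le b\|Y_2^\top\Pi\|+\|Z_2^\top\Pi\|\le C\sqrt s .$$
Next, $\hat\Phi^\top H\hat\Phi=n(I+N)^{-1}$, and $t^2/(1+t)$ is increasing for $t\geq0$. So (4.5) gives
$$\|F\hat\Phi N\|^2=\frac{n\|N\|^2}{1+\|N\|}\le\frac{4n(m\alpha/h)^2}{1+m\alpha/h}=\frac{4m^2\alpha^2}h .$$
Insert these bounds and (4.3) into (4.7). Using (4.6), $\alpha\le\beta$ and (4.4),
$$\|\hat\Phi^l\|^2\le\frac{Cs\alpha}{m\beta g^2}\Big(\frac{m\alpha}{\beta h}+1\Big)\le\frac{Cs\alpha n}{m\beta g^2h}=\frac{Cs\,\alpha\beta h}{mn\delta^2}\le Csv .$$
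Finally, $\mathcal L_{\max}\le\|\hat\Phi^l\|^2/\sigma_{\min}(\hat\Phi)^2\le2\|\hat\Phi^l\|^2$. ∎

### 4.4 Risk bounds when $p\le q$

We first show that, for either ordering of $p$ and $q$,
$$\mathbb E\,\mathcal L_{\max}\le C(1\wedge pv).\tag{4.8}$$
Let $s_0=cm$ be the upper limit in Lemma 4.3. If $p>s_0$, Lemma 4.2 and (2.1) give $\mathbb E\mathcal L_{\max}\le Cmv\le C'pv$.

If $p\le s_0$, integrating Lemma 4.3 over $s\in[p,s_0]$ gives $\mathbb E[\mathcal L_{\max}\wedge Cs_0v]\le C'pv$. By Lemmas 4.2 and 4.3, the event $\{\mathcal L_{\max}>Cs_0v\}$ contributes at most $C'mv\,e^{-cm/9}\le C''v$. This proves (4.8).

For $p\le q$, Theorem 2.1 follows from (4.8) and (1.1).

### 4.5 Risk bounds when $p>q$

If $a^2<p/n$, then $\alpha\ge\varepsilon/2$ and $p\,v(a,0)\ge p\alpha/(na^2)\ge\varepsilon/2$. The theorem then follows from $\mathcal L_{\max}\le1$ and (1.1). So assume $a^2\ge p/n$. We bound the error in the smaller view and transfer it by regression.

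**Step 1. The smaller view.** Let $\theta_i'$, $\mathcal L'_{\max}$ and $\mathcal L'_{\rm ave}$ be the angles and losses of $\hat{\mathcal V}=\operatorname{span}(\hat\psi_1,\dots,\hat\psi_k)$. They vanish if $k=q$. Otherwise (4.8) applies with the views exchanged, because $n\ge p+(1+\varepsilon)q$. Since $(a^2+p/n)/(n-p)\le4a^2/(\varepsilon n)$, we get
$$\mathbb E\mathcal L'_{\max}\le C\rho_1,\qquad\mathbb E\mathcal L'_{\rm ave}\le C(1-k/r)\rho_1 .\tag{4.9}$$

**Step 2. The regression matrix.** Write $Y=X\Lambda+Z'D'$, where $D'=\operatorname{diag}(\sqrt{1-\lambda_i^2})_{i\le q}$ and $Z'$ is standard Gaussian and independent of $X$. Then
$$B:=(X^\top X)^{-1}X^\top Y=\Lambda+\Gamma D',\qquad\Gamma=(X^\top X)^{-1}X^\top Z' .$$
Since $B\hat\psi_j=\hat\lambda_j\hat\phi_j$, the matrix $B$ maps $\hat{\mathcal V}$ into $\hat{\mathcal U}$.

We have $\|\Gamma\|\le\|P_XZ'\|/\sigma_{\min}(X)$. The numerator is independent of $X$ and is distributed as the norm of a $p\times q$ standard Gaussian matrix. Lemma 4.4 below gives $\mathbb E\|\Gamma\|^2\le Cp/n$, and $\mathbb P(\|\Gamma\|>C_1)\le2e^{-n}$ for some $C_1=C_1(\varepsilon)$. Hence $\zeta=\|\Gamma\|\sqrt\alpha/a$ satisfies
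$$\mathbb E(\zeta^2\wedge1)\le C\rho_0 .\tag{4.10}$$

**Step 3. Comparison of angles.** We claim that, for each $i\le k$,
$$\sin\theta_i\le w_i:=\sqrt2\,\big[(1+\|\Gamma\|)\sin\theta_i'+2\zeta\big].\tag{4.11}$$
We may assume $w_i<1$, so that $\sin\theta_i'<2^{-1/2}$. There is a subspace of $\hat{\mathcal V}$ of dimension $k-i+1$ whose unit vectors satisfy $|\psi^l|\le\sin\theta_i'$.

For such a $\psi$, let $u$ be the projection of $\Lambda\psi$ onto $\mathcal U$. Then $|u|\ge a/\sqrt2$. Using $1\le a+\sqrt\alpha$,
$$|B\psi-u|\le b\sin\theta_i'+\|\Gamma\|(\sqrt\alpha+\sin\theta_i')\le a\big[(1+\|\Gamma\|)\sin\theta_i'+2\zeta\big]\le w_i|u| .$$
So $B\psi\ne0$, and the sine of its angle with $\mathcal U$ is at most $w_i$. The vectors $B\psi$ thus span a subspace of $\hat{\mathcal U}$ of dimension $k-i+1$ on which this bound holds. The min–max characterization of $\sin\theta_i$ gives (4.11).

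**Step 4. Expectations.** On $\{\|\Gamma\|\le C_1\}$, (4.11) gives $\sin^2\theta_i\le C\{\sin^2\theta_i'+(\zeta^2\wedge1)\}$. Only $k\wedge(p-k)$ of the angles $\theta_i$ can be nonzero. By (4.9) and (4.10), this event contributes at most $CR_{\max}$ and $CR_{\rm ave}$ to the two risks.

By Lemma 4.2 and (2.1), the complement contributes at most
$$C(1\wedge nv)e^{-n/9}\le C(n^{-1}\wedge v).$$
If $k<r$, then $n^{-1}\wedge v\le\rho_1/r\le R_{\rm ave}$. If $k=r$, then $b=0$ and $n^{-1}\wedge v\le\rho_0/p\le R_{\rm ave}$. Since $R_{\rm ave}\le R_{\max}$, Theorem 2.1 follows. ∎

### 4.6 Supporting lemma in probability

**Lemma 4.4.** *Let $A$ be a $d_1\times d_2$ standard Gaussian matrix.*

*(a) For $t\ge0$, each of the events $\|A\|>\sqrt{d_1}+\sqrt{d_2}+t$ and $\min_{|u|=1}|Au|<\sqrt{d_1}-\sqrt{d_2}-t$ has probability at most $e^{-t^2/2}$.*

*(b) Let $s\ge d_2$. With probability at least $1-2e^{-s}$, $\ \|A^\top A-d_1I\|\le C(\sqrt{d_1s}+s)$. If $M$ is independent of $A$ and has rank at most $s$, then $\|M^\top A\|\le4\sqrt s\,\|M\|$ with probability at least $1-e^{-s}$.*

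*(c) If $\ell=d_1-d_2+1\ge1$, then $\mathbb P\big(\sigma_{\min}(A)^{-1}\ge te\sqrt{d_1}/\ell\big)\le t^{-\ell}$ for $t\ge1$.*

Part (a) is standard; see Vershynin (2010, Section 5.3.1). Part (b) follows from (a), after conditioning on $M$ for the second statement. Part (c) is due to Chen and Dongarra (2005); see Halko, Martinsson and Tropp (2011, Proposition A.3). For $d_2=1$ it follows from the Chernoff bound $\mathbb P(\chi^2_d\le ud)\le(eu)^{d/2}$.

### 4.7 Proofs of key lemmas

**Proof of Lemma 4.1.** Every bound is an application of Lemma 4.4(b). Applying it to $X$ and to $G$ gives the bound on $X^\top X$ and (4.1).

For (4.2), expand
$$\phi^\top H\phi=|Y\Lambda^\top\phi|^2+2\langle Y\Lambda^\top\phi,ZD\phi\rangle+|P_YZD\phi|^2 .$$
Only the first $r\le s$ columns of $Y$ enter $Y\Lambda^\top$. In an orthonormal basis of the column space of $Y$, the matrix $P_YZ$ is $q\times p$ standard Gaussian. So, uniformly in $\phi$, the three terms differ from $n|\Lambda^\top\phi|^2$, $0$ and $q|D\phi|^2$ by at most
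$$C\sqrt{ns}\,|\Lambda^\top\phi|^2,\qquad C\sqrt{ns}\,|\Lambda^\top\phi||D\phi|,\qquad C(\sqrt{qs}+s)|D\phi|^2,$$
respectively. This gives (4.2).

For (4.3), note that $\|E_{22}^{-1/2}E_{21}\|=\|P_{G_2}G_1D_1\|$, and that $G_1$ and $G_2$ are independent. The matrix $X_1$ is independent of $Y_2$ and has norm at most $\sqrt{2n}$ on our event. The rank-$k$ projector $\Pi$ is a function of $(Y,Z_1)$, so it is independent of $Z_2$. ∎

**Proof of Lemma 4.2.** The Courant–Fischer theorem with test space $\mathcal U$ gives $1-\hat\lambda_k^2\le\|W_1\|^2/\sigma_{\min}(X_1)^2$. Every unit vector $\phi\in\hat{\mathcal U}$ satisfies $|W\phi|^2\le(1-\hat\lambda_k^2)|X\phi|^2$. Hence
$$\sigma_{\min}(W_2)\,|\phi^l|\le|W\phi|+\|W_1\|\le\frac{2\|W_1\|\|X\|}{\sigma_{\min}(X_1)} .$$
It follows that
$$\mathcal L_{\max}\le\frac\alpha\beta\,\xi^2,\qquad\xi=2\,\frac{\|G_1\|}{\sqrt m}\,\frac{\|X\|}{\sqrt n}\cdot\frac{\sqrt m}{\sigma_{\min}(G_2)}\,\frac{\sqrt n}{\sigma_{\min}(X_1)} .$$
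By Lemma 4.4(a), the first two ratios have bounded moments of every fixed order.

For both $G_2$ and $X_1$, the exponent in Lemma 4.4(c) satisfies $\ell\ge3\vee(\varepsilon d_1/2)$. So the last two ratios have bounded moments of order $5/2$. They are independent, because $G_2$ is independent of $(Y,Z_1)$.

Hölder's inequality now gives $\mathbb E\xi^{9/4}\le C$. A second application gives $\mathbb E[\xi^21_A]\le C\,\mathbb P(A)^{1/9}$. ∎

## 5 Lower Bound: Proof of Theorem 2.2

The rates vanish at $a=1$, so assume $a<1$. For a matrix $K$ with $\|K\|<1$, let $\mathbb P_K$ be the law of $n$ observations with identity marginal covariances and cross-covariance $K$. The densities depend smoothly on $K$ in $L^1$. Thus, for bounded $f$, the function $K\mapsto\mathbb E_Kf$ is smooth and may be differentiated under the integral.

### 5.1 On Fisher information

Let $d>k$. For $O=[o_1,\dots,o_d]$ in the orthogonal group $\mathcal O(d)$, let $\Pi_O$ be the projector onto $\operatorname{span}(o_1,\dots,o_k)$. For $j\le k<i$, put $O_t=O\exp\{t(e_ie_j^\top-e_je_i^\top)\}$. At $t=0$,
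$$\dot o_j=o_i,\qquad\dot o_i=-o_j,\qquad\dot\Pi_O=o_io_j^\top+o_jo_i^\top .$$

We say that a family of laws $(\mathbb Q_O)$ has **information at most $J$** if, for every bounded measurable $f$, the map $O\mapsto\mathbb E_Of$ is $C^1$ and
$$\Big(\frac d{dt}\mathbb E_{O_t}f\Big|_{t=0}\Big)^2\le J\,\mathbb E_Of^2\qquad\text{for all }O\text{ and all }j\le k<i.\tag{5.1}$$
By the Cauchy–Schwarz inequality, a bound $J$ on the Fisher information along these curves implies (5.1).

**Lemma 5.1.** *Let $K_O=bI_d+(a-b)\Pi_O$.*

*(i) The family $\mathbb P_{K_O}$ has information at most $4n\delta^2/(a^2\alpha\beta)$.*

*(ii) The family $\mathbb P_{a[o_1,\dots,o_k]}$ has information at most $na^2/\alpha$.*

*(iii) For $q>d$, the family $\int\mathbb P_{[K_O,0]V}\,dV$, with Haar probability measure on $V\in\mathcal O(q)$, has information at most*
$$\frac{n(n+1)\,\delta^2}{(q-d)\,\alpha\beta}.$$

In each family the target $\mathcal U$ is the range of $\Pi_O$. Family (i) is the construction of Ma and Li. The lemma is proved in Section 5.4.

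### 5.2 A van Trees inequality

The next lemma is a version of the inequality of Wahl (2021). We include a short proof of the form we need.

**Lemma 5.2.** *Suppose $(\mathbb Q_O)$ has information at most $J$, and let $O$ be Haar distributed. Every estimator $\hat{\mathcal U}\subset\mathbb R^d$ of the range of $\Pi_O$, possibly randomized, has Bayes risks*
$$\mathbb E\mathcal L_{\rm ave}\ge\frac14\Big(1-\frac kd\Big)\Big(1\wedge\frac dJ\Big),\qquad\mathbb E\mathcal L_{\max}\ge\frac18\Big(1\wedge\frac dJ\Big).$$

*Proof.* Condition on any external randomization. Let $\hat P$ be the projector onto $\hat{\mathcal U}$. Put $\hat P_{ij}=o_i^\top\hat Po_j$ and $S=k\,\mathbb E\mathcal L_{\rm ave}$. Then
$$\sum_{i>k}\mathbb E\hat P_{ii}=S,\qquad\sum_{j\le k}\mathbb E\hat P_{jj}=k-S,\qquad\sum_{j\le k<i}\mathbb E\hat P_{ij}^2\le S,$$
where the last relation uses $\hat P^2=\hat P$.

By invariance of Haar measure, the derivative of $O\mapsto\mathbb E_O[o_i^\top\hat Po_j]$ along $O_t$ integrates to zero. The product rule, (5.1) and Jensen's inequality then give
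$$\mathbb E(\hat P_{jj}-\hat P_{ii})\le\big(J\,\mathbb E\hat P_{ij}^2\big)^{1/2}.$$
Sum over the $k(d-k)$ pairs and apply the Cauchy–Schwarz inequality:
$$k(d-k)\le dS+\sqrt{Jk(d-k)S}.$$
One of the two terms on the right is at least half of the left side. Hence $S\ge\frac14k(d-k)(d^{-1}\wedge J^{-1})$, which is the first claim. The second follows from (1.1) in dimension $d$. ∎

### 5.3 Proof of the lower bound

**Case 1: $n\ge2q$.** By linear invariance it suffices to treat $\Sigma_x=I_p$ and $\Sigma_y=I_q$.

We embed the families of Lemma 5.1 in dimensions $(p,q)$ by appending coordinates that have a fixed law and are independent of the original ones. These coordinates act as external randomization. An estimator in $\mathbb R^p$ can be replaced by a $k$-dimensional subspace of $\mathbb R^d$ containing its coordinate projection. This does not increase its distance from any vector of $\mathcal U\subset\mathbb R^d$, so it increases neither loss. Lemma 5.2 therefore applies to the embedded families.

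Since $m\ge n/2$, we have $v(a,b)\le2v_1+2v_2$, where
$$v_1=\frac{\alpha\beta a^2}{n\delta^2},\qquad v_2=\frac{\alpha\beta q}{n^2\delta^2}.$$
We claim that, for every $0\le b<a$,
$$1\wedge d\,v(a,b)\le8\,(1\wedge d\,v_1)\qquad\text{whenever }q\le2d.\tag{5.2}$$
If $a^2\ge q/n$, then $v_2\le v_1$ and the claim holds. Otherwise $a^2<q/n\le1/2$. Then $\alpha\beta\ge1/4$ and $\delta\le a^2$, so $dv_1\ge d/(4na^2)\ge d/(4q)\ge1/8$.

*The term $\rho_1$.* Suppose $k<r$, and take $d=r$. Append independent standard normal coordinates as needed. Family (i) has information at most $4/v_1$, which suffices by (5.2) if $q\le2r$. If $q>2r$, then $d=p$ and family (iii) has information at most $4/v_2$; we use whichever family has the smaller bound. In both cases Lemma 5.2 gives the lower bounds $c\rho_1$ for $\mathcal L_{\max}$ and $c(1-k/r)\rho_1$ for $\mathcal L_{\rm ave}$.

*The term $\rho_0$.* Suppose $p>q$, and use family (ii). If $k=q$, take $d=p$. If $k<q$, take $d=p-1$, and append one pair of coordinates with correlation $b$ together with $q-k-1$ further independent coordinates of $y$.

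In both cases the covariance lies in $\mathcal F(I_p,I_q)$, and
$$d\ge q,\qquad d\ge p/2,\qquad1-k/d\ge\tfrac12(1-k/p).$$
The information bound $na^2/\alpha$ equals $1/v_1$ evaluated at $b=0$. So (5.2) and Lemma 5.2 give the lower bounds $c\rho_0$ and $c(1-k/p)\rho_0$.

If $p\le q$, then $k<r$ and $\rho_0\le\rho_1$, so the first construction suffices. If $k=r$, then $p>q$, $b=0$ and $\rho_1\le\rho_0$, so the second suffices. Otherwise both apply. Thus, for each loss, some prior on $\mathcal F(I_p,I_q)$ has Bayes risk at least $c$ times the claimed rate.

**Case 2: $p+q\le n<2q$.** Now $p\le m<q$. Consider the smaller problem with $2m$ observations and dimensions $(p,m)$. It has the same $r=p$. Its function $v$ equals $\alpha\beta(a^2+\frac12)/(m\delta^2)$, which is at least half of the original one. Draw $\Sigma'$ from the prior that Case 1 provides for this problem. We show that the original problem is at least as hard.

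Let $\ell=q-m$. Let $(x,y')\sim N(0,\Sigma')$, and let $z\sim N(0,I_\ell)$ be independent of it. Define
$$y=(y'+\tau\Theta^\top z,\ z)\in\mathbb R^q .$$
Here $\tau>0$, and the parameter $\Theta\in\mathbb R^{\ell\times m}$ has an independent standard Gaussian prior. For each $\Theta$, the vector $y$ is an invertible linear image of $(y',z)$. So the covariance of $(x,y)$ lies in $\mathcal F$, with the same target and losses as $\Sigma'$.

The data are $(X,\,Y'+\tau Z\Theta,\,Z)$. Rotate the rows by an orthogonal matrix depending only on $Z$, so that $Z$ becomes an invertible $\ell\times\ell$ block $Z_0$ followed by $n-\ell=2m$ zero rows. The rotated rows of $(X,Y')$ are still independent $N(0,\Sigma')$ vectors, independent of $(Z,\Theta)$. Call the first $\ell$ of them $(X_0,Y_0')$. The data are then equivalent to $2m$ observations from $N(0,\Sigma')$ together with
$$(X_0,\ Y_0'+\tau Z_0\Theta,\ Z).$$

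Condition on everything except $\Theta$ and compare two Gaussian shifts. This shows that deleting the summand $Y_0'$ changes the joint law of $\Sigma'$ and the data by at most
$$\mathbb E\big[1\wedge\tau^{-1}\|Z_0^{-1}Y_0'\|_F\big]$$
in total variation. This quantity tends to zero as $\tau\to\infty$.

After the deletion, $(X_0,\tau Z_0\Theta,Z)$ is independent of $\Sigma'$ and of the $2m$ observations, because $\Sigma'_x=I_p$. It is therefore external randomization. The losses are bounded by one, so letting $\tau\to\infty$ shows that the minimax risk over $\mathcal F$ is at least the Bayes risk of the smaller problem. This proves Theorem 2.2. ∎

### 5.4 Proof of Lemma 5.1

**(i)** The vectors $(x\pm y)/\sqrt2$ are independent, with covariances $I\pm K_O$. The Fisher information of $N(0,S_t)$ is $\frac12\operatorname{tr}\{(S^{-1}\dot S)^2\}$. So one observation carries information
$$\frac{\Delta^2}{(1+a)(1+b)}+\frac{\Delta^2}{(1-a)(1-b)}=\frac{2\Delta^2(1+ab)}{\alpha\beta}\le\frac{4\delta^2}{a^2\alpha\beta}.$$

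**(ii)** The law of $x$ does not depend on $O$, and $y\mid x\sim N(a[o_1,\dots,o_k]^\top x,\ \alpha I_k)$. One observation carries information $a^2\,\mathbb E(o_i^\top x)^2/\alpha=a^2/\alpha$.

**(iii)** Put $\bar f(X,Y)=\int f(X,YV)\,dV$ and $K=[K_O,0]$. The mixture expectation of $f$ equals $\mathbb E_K\bar f$. By Jensen's inequality, the mixture expectation of $f^2$ is at least $\mathbb E_K\bar f^2$. Both sides of (5.1) are continuous in $b$, so we may assume $b>0$.

The function $L\mapsto\mathbb E_L\bar f$ is invariant under $L\mapsto LV$. It therefore equals $\gamma(LL^\top)$, where $\gamma(\Omega)=\mathbb E_{[\Omega^{1/2},0]}\bar f$ is smooth on $0\prec\Omega\prec I$. We compute the differential of $\gamma$ at $\Omega=KK^\top=b^2I+\delta\Pi_O$ by perturbing the zero columns of $K$.

Fix $w\in\mathbb R^d$ and $l>d$, and put $L_t=K+twe_l^\top$. Then $L_tL_t^\top=\Omega+t^2ww^\top$, so
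$$2\,d\gamma_\Omega(ww^\top)=\frac{d^2}{dt^2}\mathbb E_{L_t}\bar f\,\Big|_{t=0}.\tag{5.3}$$

Let $\tilde x=(I-\Omega)^{-1/2}(x-Ky)$ and $u=(I-\Omega)^{-1/2}w$. Under $\mathbb P_{L_t}$, both $\tilde x$ and $y$ are standard Gaussian, and their cross-covariance is $tue_l^\top$. Expanding the bivariate normal density, the likelihood ratio of one observation against $t=0$ is
$$1+t\,(u^\top\tilde x)\,y_l+\frac{t^2}2\big\{(u^\top\tilde x)^2-|u|^2\big\}(y_l^2-1)+O(t^3).$$
Let $\tilde X$ be the data matrix of $\tilde x$, and let $Y_{\cdot l}$ be column $l$ of $Y$. Multiplying the $n$ expansions, the second derivative of the full likelihood ratio at zero is
$$\operatorname{tr}\big\{(\tilde Xuu^\top\tilde X^\top-|u|^2I_n)(Y_{\cdot l}Y_{\cdot l}^\top-I_n)\big\}.$$

Insert this in (5.3) and average over the $q-d$ choices of $l$. Both sides are linear in $ww^\top$. Hence, for every symmetric $A$,
$$d\gamma_\Omega(A)=\mathbb E_K[\bar f\,T],\qquad T=\frac1{2(q-d)}\sum_{l>d}\big(Y_{\cdot l}^\top MY_{\cdot l}-\operatorname{tr}M\big),$$
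where
$$M=\tilde X\tilde A\tilde X^\top-(\operatorname{tr}\tilde A)I_n,\qquad\tilde A=(I-\Omega)^{-1/2}A(I-\Omega)^{-1/2}.$$

Under $\mathbb P_K$, the matrices $\tilde X$ and $Y$ are independent and standard Gaussian. Given $\tilde X$, the summands of $T$ are independent and centered, with variance $2\|M\|_F^2$. The diagonal entries of $M$ have second moment $2\|\tilde A\|_F^2$, and the off-diagonal entries have second moment $\|\tilde A\|_F^2$. Therefore
$$\mathbb E_KT^2=\frac{\mathbb E\|M\|_F^2}{2(q-d)}=\frac{n(n+1)}{2(q-d)}\|\tilde A\|_F^2 .$$
Along $O_t$, the derivative of $\Omega$ is $A=\delta(o_io_j^\top+o_jo_i^\top)$, for which $\|\tilde A\|_F^2=2\delta^2/(\alpha\beta)$. The Cauchy–Schwarz inequality now gives (5.1) with the stated constant. ∎
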